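\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\def\K{\mathbf{K}}
\def\uu{\mathbf{u}}
\def\HH{\mathcal{H}}
\def\tr{\operatorname{tr}}
\def\dv{\operatorname{div}}
\def\fin{\begin{flushright}{\it Q.E.D.}\end{flushright}}

\begin{document}

\title[Future Stability of Accelerating Cosmologies]{Future Stability of Accelerating Cosmologies with General Scalar Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Einstein equations, without symmetry, for a scalar field rolling down a general potential. We prove that a uniformly accelerating FLRW solution with bounded slow-roll parameters is nonlinearly stable to the future as soon as it attracts the nearby FLRW solutions at a uniform exponential rate. For a wide class of potentials, including inverse powers, we also obtain a cosmic no-hair theorem for large data of long wavelength on any closed manifold.
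\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the late-time behaviour of a universe whose expansion is accelerated by a scalar field, as in the models of inflation and quintessence. The unknowns are a metric $g$ of signature $(-,+,\dots,+)$ in dimension $n+1$, $n\geq 2$, and a real field $\phi$. Given a smooth potential $V$, they obey
\begin{equation}\label{E}
Ric_g=d\phi\otimes d\phi+\frac{2}{n-1}V(\phi)g,\qquad \Box_g\phi=V'(\phi).
\end{equation}
The basic solutions are the flat FLRW spacetimes $g=-dt^2+a(t)^2d\mathrm{x}^2$, $\phi=\Phi(t)$. With $H:=\dot a/a$, they satisfy
\begin{equation}\label{F}
\begin{gathered}
n(n-1)H^2=\dot\Phi^2+2V(\Phi),\qquad (n-1)\dot H=-\dot\Phi^2,\\
\ddot\Phi+nH\dot\Phi+V'(\Phi)=0.
\end{gathered}
\end{equation}
According to the cosmic no-hair picture, accelerated expansion erases anisotropies and inhomogeneities, whatever the potential that drives it. The problem is to justify this for solutions of (\ref{E}) without symmetry and for a general potential. In particular, are the accelerating solutions of (\ref{F}) nonlinearly stable?

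The answer is known for special potentials. H.~Friedrich proved the stability of de Sitter space in vacuum \cite{fr86}, and treated a field with a particular mass in \cite{fr15}. For a constant potential see also \cite{fo}. H.~Ringstr\"om proved future stability at a positive non-degenerate minimum of $V$ \cite{ri08}, and for the exponential potentials in the whole accelerating range \cite{ri09}, after the discrete family of exponents of Heinzle and Rendall \cite{hr}. Bernhardt, Fajman and Wyatt \cite{bfw} have reached some decelerating solutions, again for exponential potentials. For general potentials, A.~Rendall \cite{re04}, \cite{re05} extended the no-hair theorem of Wald \cite{wald}, but only among spatially homogeneous solutions. To our knowledge, nonlinear stability has remained open even for the standard quintessence potentials $V=\phi^{-r}$ of Ratra and Peebles \cite{rp}, and for the intermediate inflation of Barrow \cite{barrow}.\\

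The direct approach meets an obstacle. A perturbation of $\phi$ has the time-dependent squared mass $V''(\Phi)$. In the stability theorems above, the ratio $V''(\Phi)/H^2$ is asymptotically constant. In general it has no sign and no limit, and it is not integrable with respect to $\log a$. For $V=\phi^{-r}$ it decays only like $1/\log a$. Moreover, the energy estimates bring in the higher derivatives of $V$.

We remove this term by the method that A.~Bachelot \cite{ba}, following \cite{dkr}, used to propagate Klein-Gordon fields across a Big Bang in a prescribed geometry. Consider, in conformal time $s$, an equation
$$
\partial_s^2\varphi-\Delta\varphi+M(s)\varphi=0
$$
in which $M$ is not integrable up to the conformal boundary. If $A$ solves the Riccati equation
\begin{equation}\label{ricc}
\partial_sA-A^2=M,
\end{equation}
then $\zeta:=\varphi\exp\int A$ solves $\partial_s^2\zeta-2A\partial_s\zeta-\Delta\zeta=0$, which has no mass term. The asymptotics are then read on $\zeta$ and $\partial_s\zeta$. For the scalar perturbations of (\ref{F}), this substitution is familiar in cosmology \cite{muk}, \cite{sas}. One has $M=-z^{-1}\partial_s^2z$ with $z=a^{(n-1)/2}\dot\Phi/H$, so that the background itself provides the solution $A=-z^{-1}\partial_sz$ of (\ref{ricc}). Unlike in \cite{ba}, this $A$ is not integrable. We shall require instead that $\exp(2\int A)$ decay.

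The substitution has an exact nonlinear counterpart. The function $\zeta$ is the perturbation of the scale factor on the level sets of $\phi$, and $H^{-1}\partial_t\zeta$ is the perturbation of their lapse. We therefore take these level sets as time slices. The potential then enters the Einstein equations only through two functions of time, and neither $V''$ nor any higher derivative appears (Proposition \ref{propeq}).

Our main results are the following.
\begin{itemize}
\item A uniformly accelerating solution of (\ref{F}) with $\dot\Phi\neq0$ and bounded slow-roll parameters is future stable, provided it attracts the nearby solutions of (\ref{F}) at a uniform exponential rate (Theorems \ref{small} and \ref{stable}). Nothing else is assumed on $V$. The perturbed spacetimes are future causally geodesically complete, and we determine their leading asymptotics.
\item Suppose that $0<-V'/V\leq\lambda_0<2/\sqrt{n-1}$ and that $V'/V$ varies by a bounded factor on unit intervals. Then all the expanding solutions of (\ref{F}) rolling down $V$ are stable. The same asymptotics hold on any closed manifold for data with arbitrary spatial metric and large shear, once their length scale is large enough (Theorem \ref{large}). The constant $2/\sqrt{n-1}$ is the threshold of acceleration.
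\end{itemize}

Several tools come from elsewhere. The scalar field is used as a clock by Beyer and Oliynyk \cite{bo} near a Big Bang; for contracting solutions with a potential see \cite{bgio}. Our first order variables are modelled on those of Anderson and York \cite{ay}. From \cite{frs} we take the device of letting a high Sobolev norm grow at a rate independent of its order, and recovering decay by interpolation. A criterion that does not require closeness to a symmetric solution appears, for the formation of Big Bangs, in \cite{opr}.\\

We close with a comment on the physics. Cosmologists describe long wavelengths by letting each point of space evolve as a separate homogeneous universe, as in the work of Salopek and Bond \cite{sb}. The proof of Theorem \ref{large} justifies this approximation and continues the solution for all time. The limit metric $q_\infty$ below is the nonlinear form of the perturbations that freeze outside the Hubble radius. We do not prove the no-hair conjecture for arbitrary data. We also need a monotone field, so the solutions that rest or oscillate at a minimum of $V$, treated in \cite{ri08} in the non-degenerate case, are not covered.

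\section{Geometrical and Functional Setting}

Let $\K$ be a closed connected manifold of dimension $n\geq2$, and let $V$ be smooth on an open interval. All the data are $C^\infty$. A data set on $\K$ consists of a metric $h$, a symmetric tensor $K$ and two functions $\phi_0,\phi_1$ such that
\begin{equation}\label{cons}
\begin{gathered}
R_h+(\tr_hK)^2-|K|_h^2=\phi_1^2+|d\phi_0|_h^2+2V(\phi_0),\\
\dv_hK-d\tr_hK=\phi_1d\phi_0.
\end{gathered}
\end{equation}
The second fundamental form $K$ is positive for an expansion, and $\phi_1$ is the future normal derivative of $\phi$.

We use two classical facts, for which we refer to \cite{cbg} and to Chapters 14--16 of \cite{book}. First, each data set has a unique maximal globally hyperbolic development, which we call its development. Second, Cauchy stability holds: if a sequence of data sets converges in $C^\infty$, then, after pull-back by suitable embeddings, the developments converge in $C^\infty$ on any given compact subset of the development of the limit.

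We call {\it model} a solution $(a,\Phi)$ of (\ref{F}) on $[0,\infty)$ with $H>0$, $\dot\Phi>0$ and $a\to\infty$. The case $\dot\Phi<0$ reduces to this one by $\phi\mapsto-\phi$. We use the time $\tau:=\log(a/a(0))$ and we put
\begin{equation}\label{param}
\epsilon:=\frac{\dot\Phi^2}{(n-1)H^2},\qquad \eta:=\frac{\ddot\Phi}{H\dot\Phi},\qquad
\omega:=\frac1{aH},\qquad Q:=\frac{a^n\dot\Phi^2}{H}.
\end{equation}
Here $\epsilon$ and $\eta$ are the slow-roll parameters, $\omega$ is the comoving Hubble radius, and $Q=z^2/\omega$. From (\ref{F}) we get
\begin{equation}\label{ident}
\begin{gathered}
\partial_\tau\log\omega=\epsilon-1,\qquad \partial_\tau\log Q=n+\epsilon+2\eta,\\
2V(\Phi)=(n-1)(n-\epsilon)H^2,\qquad V'(\Phi)=-(n+\eta)H\dot\Phi.
\end{gathered}
\end{equation}

\begin{Definition}
A model is an {\it accelerating attractor} if there exist $C_0,\delta>0$ such that, for $0\leq\tau_1\leq\tau_2$,
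\begin{gather}
\epsilon+|\eta|\leq C_0,\label{A1}\\
\omega(\tau_2)\leq C_0e^{-\delta(\tau_2-\tau_1)}\omega(\tau_1),\label{A2}\\
Q(\tau_1)\leq C_0e^{-\delta(\tau_2-\tau_1)}Q(\tau_2).\label{A3}
\end{gather}
\end{Definition}

Since $\omega=1/\dot a$, condition (\ref{A2}) expresses a uniform acceleration on average. Condition (\ref{A3}) expresses the attraction of the nearby FLRW solutions (see Remark \ref{nec}). Multiplying $a$ by a constant $L$ divides $\omega$ by $L$, and does not change $\tau$, $\epsilon$, $\eta$, $C_0$ or $\delta$.

\begin{Example}\label{ex}
By (\ref{ident}), a model is an accelerating attractor if $\epsilon$ and $\eta$ have finite limits with
$$
\epsilon_\infty<1,\qquad n+\epsilon_\infty+2\eta_\infty>0.
$$
This holds for the power laws $a=(1+t)^r$, $r>1$, where $\epsilon=-\eta=1/r$. It also holds for the intermediate inflation $a=\exp((1+t)^r)$, $0<r<1$, where $\epsilon$ and $\eta$ tend to zero. In both cases $\Phi$ and $V$ are determined from $a$ by (\ref{F}). Conditions bearing on $V$ alone are given in Section \ref{secpot}.
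\end{Example}

Given a model, we consider solutions of (\ref{E}) of the form
\begin{equation}\label{gauge}
g=-N^2dt^2+a(t)^2q,\qquad \phi=\Phi(t),\qquad N=e^\nu,
\end{equation}
where $q$ is a time-dependent metric on $\K$. We write the second fundamental form of the slices as $a^2H\kappa$, and we put $\uu:=(q,\kappa,\nu)$. The norms of $C^m$ and $H^m$ are taken on $\K$, for a fixed smooth metric $\gamma$ with Levi-Civita connection $D$. We put $\uu_\gamma:=(\gamma,\gamma,0)$.

\begin{Definition}
A development is {\it asymptotic to the model} if it contains a region $\{\tau\geq\tau_0\}\times\K$, bounded by a Cauchy hypersurface, on which (\ref{gauge}) holds, and if there exist a smooth Riemannian metric $q_\infty$ and $\beta>0$ such that, for all $m$,
\begin{equation}\label{asym}
\|q-q_\infty\|_{C^m}+\|\kappa-q\|_{C^m}+\|\nu\|_{C^m}\leq C_me^{-\beta\tau}.
\end{equation}
\end{Definition}

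When the model is an accelerating attractor, this is a no-hair property. The shear divided by $H$ and the spatial curvature divided by $H^2$ decay like a power of $a$, and the expansion rate and the velocity of the field approach those of the model.

\begin{Lemma}\label{complete}
A development that is asymptotic to an accelerating attractor is future causally geodesically complete.
\end{Lemma}

{\it Proof.} An inextendible causal geodesic enters the region $\{\tau\geq\tau_0\}$, and then meets all its slices since they are compact. Let $P$ be its velocity, $\varsigma$ its affine parameter, and $\mathcal E:=-g(P,N^{-1}\partial_t)>0$. The geodesic equation gives
$$
\frac{d\mathcal E}{d\varsigma}=-K_{ij}P^iP^j-\mathcal E\,P^i\partial_i\nu,\qquad \frac{d\tau}{d\varsigma}=\frac{H\mathcal E}{N}.
$$
For large $\tau$ we have $K\geq0$, and $|P^i\partial_i\nu|\leq H\omega|d\nu|_q\mathcal E$. Hence $d\log\mathcal E/d\tau\leq N\omega|d\nu|_q$, which is integrable. Thus $\mathcal E$ is bounded. Since $H$ decreases, $d\varsigma/d\tau$ is bounded below, and $\varsigma\to\infty$.
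\fin

\section{The Einstein Equations in the Time of the Field}

Consider a data set with $\phi_0\equiv\Phi(\tau_0)$ and $\phi_1>0$. Near the initial hypersurface the gradient of $\phi$ is timelike. We define the time by $\phi=\Phi(t)$, and we transport the points of $\K$ along the normals to the slices. This puts the solution in the form (\ref{gauge}) for a short time, with
\begin{equation}\label{data}
\uu(\tau_0)=\left(\frac{h}{a^2},\ \frac{K}{a^2H},\ \log\frac{\dot\Phi}{\phi_1}\right).
\end{equation}
In what follows, indices are raised with $q$, and $\nabla$, $R_{ij}$, $R$ refer to $q$. We put
$$
\Theta:=\kappa^i_i,\qquad \Sigma^i_j:=\kappa^i_j-\frac{\Theta}{n}\delta^i_j.
$$

\begin{Proposition}\label{propeq}
A solution of (\ref{E}) of the form (\ref{gauge}) satisfies
\begin{align}
\partial_\tau q&=2(N\kappa-q),\label{eqq}\\
\partial_\tau\kappa^i_j&=\omega^2(\nabla^i\nabla_jN-NR^i_j)+(\epsilon-N\Theta)\kappa^i_j+N(n-\epsilon)\delta^i_j,\label{eqk}\\
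\partial_\tau\nu&=N\Theta-n-(n+\eta)(N^2-1),\label{eqn}
\end{align}
together with the constraints
\begin{gather}
\nabla_i\kappa^i_j=\nabla_j\Theta,\label{mom}\\
\Theta^2=n^2+n\epsilon(N^{-2}-1)+\frac{n}{n-1}\left(\tr\Sigma^2-\omega^2R\right).\label{ham}
\end{gather}
\end{Proposition}

{\it Proof.} Put $h=a^2q$, $\theta=\tr_hK$ and $\Pi=\dot\Phi/N$. Since $\phi$ is constant on the slices, the ADM equations read
$$
\partial_th=2NK,\qquad
\partial_tK^i_j=(\mathrm{Hess}_hN)^i_j-N\Big((Ric_h)^i_j+\theta K^i_j-\frac{2V}{n-1}\delta^i_j\Big),
$$
where the index is raised with $h$. The wave equation reads
$$
N^{-1}\partial_t\Pi+\theta\Pi+V'(\Phi)=0.
$$
We substitute $K^i_j=H\kappa^i_j$, $\partial_t=H\partial_\tau$, and the values of $V(\Phi)$ and $V'(\Phi)$ given by (\ref{ident}). This gives (\ref{eqq})--(\ref{eqn}). The constraints are (\ref{cons}) with $d\phi_0=0$ and $\phi_1=\Pi$.
\fin

We now write these equations as a symmetric hyperbolic system. We introduce
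\begin{gather*}
\Gamma_j:=q^{kl}\Big(D_kq_{lj}-\frac12D_jq_{kl}\Big),\qquad w_j:=\omega(\Gamma_j-D_j\nu),\\
p_{kij}:=\frac12\big(\omega D_kq_{ij}-q_{ki}w_j-q_{kj}w_i\big),
\end{gather*}
and we put $U:=(q,\kappa,\nu,p,w)$, with all indices down, and $U_\gamma:=(\uu_\gamma,0,0)$. Note that $DU_\gamma=0$.

We write $\simeq$ for an equality modulo terms
\begin{equation}\label{lot}
G(\epsilon,\eta,U)+\omega^2\mathcal R(\mathrm x,U).
\end{equation}
Here $G$ is a universal polynomial in $\epsilon$, $\eta$, $N$, $q^{-1}$ and the components of $U$, formed by tensor products and contractions. The term $\mathcal R$ is of the same kind, except that it also contains the curvature tensor of $\gamma$.

\begin{Lemma}\label{sym}
We have
\begin{equation}\label{sys}
\begin{gathered}
\partial_\tau q\simeq0,\qquad \partial_\tau\nu\simeq0,\qquad \partial_\tau w\simeq0,\\
\partial_\tau\kappa_{ij}\simeq\omega Nq^{kl}D_lp_{kij},\qquad \partial_\tau p_{kij}\simeq\omega ND_k\kappa_{ij}.
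\end{gathered}
\end{equation}
\end{Lemma}

{\it Proof.} The definition of $p$ expresses $\omega Dq$ in terms of $U$, and then so does the identity $\omega D\nu=\omega\Gamma-w$ for $\omega D\nu$. Hence $\omega Dq\simeq0$ and $\omega D\nu\simeq0$. The first two relations are (\ref{eqq}) and (\ref{eqn}). Differentiating these two equations and using $\partial_\tau\omega=(\epsilon-1)\omega$, we get
\begin{align*}
\partial_\tau(\omega D_kq_{ij})&\simeq2\omega ND_k\kappa_{ij},\\
\partial_\tau(\omega\Gamma_j)&\simeq\omega Nq^{kl}(2D_k\kappa_{lj}-D_j\kappa_{kl}),\\
\partial_\tau(\omega D_j\nu)&\simeq\omega Nq^{kl}D_j\kappa_{kl}.
\end{align*}
Therefore
$$
\partial_\tau w_j\sime2\omega Nq^{kl}(D_k\kappa_{lj}-D_j\kappa_{kl})\simeq0
$$
by (\ref{mom}), and the equation for $p$ follows. Finally, the usual expression of the Ricci tensor is
$$
\omega^2R_{ij}\simeq\frac{\omega^2}{2}\left(-q^{kl}D_lD_kq_{ij}+D_i\Gamma_j+D_j\Gamma_i\right),
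$$
while $\omega^2\nabla_i\nabla_jN\simeq\omega^2ND_iD_j\nu$. Thus
\begin{align*}
\omega^2(\nabla_i\nabla_jN-NR_{ij})&\simeq\frac{\omega N}{2}\left(\omega q^{kl}D_lD_kq_{ij}-D_iw_j-D_jw_i\right)\\
&\simeq\omega Nq^{kl}D_lp_{kij}.
\end{align*}
We conclude with (\ref{eqk}) and (\ref{eqq}).
\fin

The essential point in the next estimate is that $\alpha$ does not depend on $m$.

\begin{Proposition}\label{energy}
Assume (\ref{A1}). Consider a solution (\ref{gauge}) on $[\tau_0,\tau_*)\times\K$ such that
$$
\omega\leq M_0,\qquad \|\uu\|_{C^2}\leq M_0,\qquad q\geq\gamma/M_0.
$$
There exists $\alpha\geq1$, and for each $m\geq1$ there exists $C_m$, depending only on $(\K,\gamma)$, $C_0$, $M_0$ and (for $C_m$) on $m$, such that
\begin{equation}\label{high}
\begin{split}
\|U(\tau)-U_\gamma\|_{H^m}\leq{}& C_m\exp\Big(\alpha(\tau-\tau_0)+C_m\int_{\tau_0}^\tau\omega\Big)\\
&\times\Big(\|U(\tau_0)-U_\gamma\|_{H^m}+\sup_{[\tau_0,\tau]}\mathfrak b\Big),
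\end{split}
\end{equation}
where $\mathfrak b:=\|\uu-\uu_\gamma\|_{C^0}+\omega$. If $\tau_*<\infty$, the solution extends in the form (\ref{gauge}) beyond $\tau_*$.
\end{Proposition}

{\it Proof.} The assumptions imply that $U$ is bounded in $C^1$ and that $\|U-U_\gamma\|_{L^2}\leq C\mathfrak b$. Let
$$
E_m^2:=\int_\K|D^mU|^2\,d\mathrm{vol}_\gamma,
$$
where all the indices are contracted with $\gamma$, except the index $k$ of $D^mp_{kij}$, which is contracted with $q$. This norm is equivalent to the $L^2$ norm of $D^mU$, with constants independent of $m$. By interpolation, for any $c>0$,
\begin{equation}\label{int}
\|U-U_\gamma\|_{H^m}\leq C_m(E_m+\mathfrak b),\qquad \|U-U_\gamma\|_{H^{m-1}}\leq cE_m+C_{m,c}\,\mathfrak b.
\end{equation}
We apply $D^m$ to (\ref{sys}) and we estimate the contributions to $\frac12\partial_\tau E_m^2$, using the Gagliardo-Nirenberg and Moser inequalities (\cite{taylor}, Chapter 13).

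The derivative of the weight $q^{-1}$ contributes at most $CE_m^2$ by (\ref{eqq}). The principal terms add up to
$$
\omega\int_\K Nq^{kl}D_l\langle D^mp_k,D^m\kappa\rangle\,d\mathrm{vol}_\gamma,
$$
which is at most $C\omega E_m^2$ after an integration by parts. The commutators of $D^m$ with the principal part, including the curvature terms, have $L^2$ norm at most $C_m\omega\|U-U_\gamma\|_{H^m}$. Also
$$
\omega^2\|\mathcal R\|_{H^m}\leq C_m\omega^2\left(1+\|U-U_\gamma\|_{H^m}\right).
$$

It remains to treat $G$, which has no explicit dependence on $\mathrm x$. We have
$$
D^mG=\partial_UG\cdot D^mU+r_m.
$$
The matrix $\partial_UG$ is bounded and does not act on the $m$ derivative indices, so the first term contributes at most $CE_m^2$ with $C$ independent of $m$. The remainder $r_m$ is a sum of products $D^{j_1}U\cdots D^{j_r}U$ with bounded coefficients, where $r\geq2$, $j_i\geq1$ and $\sum j_i=m$. The Gagliardo-Nirenberg inequalities applied to the bounded tensor $DU$, and (\ref{int}), give
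$$
\|r_m\|_{L^2}\leq C_m\|U-U_\gamma\|_{H^{m-1}}\leq E_m+C_m'\mathfrak b.
$$
Altogether,
$$
\frac12\partial_\tau E_m^2\leq(\alpha+C_m\omega)E_m^2+C_m\mathfrak bE_m,
$$
with $\alpha\geq1$ independent of $m$. The Gronwall lemma yields (\ref{high}).

If $\tau_*<\infty$, all the Sobolev norms of $\uu$, and hence of $\partial_\tau\uu$, are bounded. Then $\uu$ has a $C^\infty$ limit at $\tau_*$, which defines a data set with $\phi_0\equiv\Phi(\tau_*)$ and $\phi_1>0$. We put the development of these data in the form (\ref{gauge}) for a short time. The two solutions join smoothly, since (\ref{eqq})--(\ref{eqn}) determine all the time derivatives at $\tau_*$.
\fin

\section{Asymptotics at Future Infinity}

We first give a criterion that involves an arbitrary metric $\gamma$ on $\K$.

\begin{Theorem}\label{small}
Consider an accelerating attractor and a smooth metric $\gamma$ on $\K$. There exist an integer $k$ and constants $\mu_0,C>0$, depending only on $(\K,\gamma)$, $C_0$ and $\delta$, with the following property. Let $\tau_0\geq0$, and consider a data set with $\phi_0\equiv\Phi(\tau_0)$, $\phi_1>0$, for which (\ref{data}) satisfies
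\begin{equation}\label{mu}
\mu:=\omega(\tau_0)+\|\uu(\tau_0)-\uu_\gamma\|_{H^{k+1}}\leq\mu_0.
\end{equation}
Then its development is asymptotic to the model, with $\beta=\delta/4$, and it is future causally geodesically complete. Moreover, for $\tau\geq\tau_0$,
\begin{equation}\label{concl}
\|q-\gamma\|_{C^2}\leq C\mu,\qquad \|\kappa-q\|_{C^2}+\|\nu\|_{C^2}\leq C\mu e^{-\delta(\tau-\tau_0)/4}.
\end{equation}
\end{Theorem}

{\it Proof.} We shall choose successively $\varrho\in(0,\frac12]$, $k\geq n+3$ and $\mu_0$. Let $[\tau_0,\tau_*)$ be the largest interval on which the solution exists in the form (\ref{gauge}) and satisfies
\begin{equation}\label{boot}
\|\uu-\uu_\gamma\|_{C^2}<\varrho.
\end{equation}
It is not empty when $\mu_0$ is small. We put $T:=\tau-\tau_0$. By (\ref{A2}),
\begin{equation}\label{om}
\omega\leq C_0\mu e^{-\delta T}\leq1.
\end{equation}
Hence Proposition \ref{energy} applies with a constant $M_0$, and so a rate $\alpha$, independent of $\varrho$ and $k$.

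1) We prove pointwise decay. Put $Y:=(\nu,\Sigma)$, so that $|Y|\leq C\varrho$. By (\ref{boot}), the curvature of $q$ and the Hessian of $N$ are bounded, and $\Theta$ is close to $n$ for small $\varrho$. The constraint (\ref{ham}) therefore gives
\begin{equation}\label{theta}
\Theta-n=-\epsilon\nu+O(|Y|^2+\omega^2).
\end{equation}
We insert this into (\ref{eqn}) and into the trace-free part of (\ref{eqk}):
\begin{equation}\label{low}
\begin{aligned}
\partial_\tau\nu+(n+\epsilon+2\eta)\nu&=O(|Y|^2+\omega^2),\\
\partial_\tau\Sigma+(n-\epsilon)\Sigma&=O(|Y|^2+\omega^2).
\end{aligned}
\end{equation}
The left sides are $Q^{-1}\partial_\tau(Q\nu)$ and $(a^nH)^{-1}\partial_\tau(a^nH\Sigma)$. The first expression is the effect of the Riccati substitution: in place of a mass term, there remains the explicit integrating factor $Q$.

Since $a^nH=a^{n-1}/\omega$, conditions (\ref{A2}) and (\ref{A3}) bound both propagators by $C_0e^{-\delta(\tau_2-\tau_1)}$. With (\ref{om}), the function $y(T):=e^{\delta T}\|Y\|_{C^0}$ thus satisfies
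$$
y(T)\leq C\mu+C\varrho\int_0^Ty,
$$
where $C$ does not depend on $\varrho$. We fix $\varrho$ so that $C\varrho\leq\delta/2$. Then $\|Y\|_{C^0}\leq C\mu e^{-\delta T/2}$. Put
$$
\mathbf v:=(\kappa-q,\ \nu,\ N\kappa-q).
$$
By (\ref{theta}), and then by integration of (\ref{eqq}), we obtain
\begin{equation}\label{dec}
\|\mathbf v\|_{C^0}\leq C\mu e^{-\delta T/2},\qquad \|q-\gamma\|_{C^0}\leq C\mu.
\end{equation}

2) We now control the derivatives. By (\ref{om}) and (\ref{dec}), we have $\mathfrak b\leq C\mu$ and $\int\omega\leq C$. By (\ref{mu}), $\|U(\tau_0)-U_\gamma\|_{H^k}\leq C_k\mu$. Hence (\ref{high}) and the Moser inequality give
$$
\|\mathbf v\|_{H^k}\leq C_k\mu e^{\alpha T}.
$$
Let $j:=n+3$, and fix $k\geq j(2+4\alpha/\delta)$. Interpolation with (\ref{dec}) yields
\begin{equation}\label{interp}
\|\mathbf v\|_{C^2}\leq C\|\mathbf v\|_{H^j}\leq C\|\mathbf v\|_{L^2}^{1-j/k}\|\mathbf v\|_{H^k}^{j/k}\leq C\mu e^{-\delta T/4}.
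\end{equation}
Integrating (\ref{eqq}) in $C^2$, we get (\ref{concl}) on $[\tau_0,\tau_*)$. For small $\mu_0$ this implies $\|\uu-\uu_\gamma\|_{C^2}\leq\varrho/2$. The last assertion of Proposition \ref{energy} then shows that $\tau_*=\infty$.

3) Since the data are smooth, (\ref{high}) gives $\|\mathbf v\|_{H^m}\leq C_me^{\alpha T}$ for every $m$, with the same $\alpha$ and with constants that now depend on the data. Given any $j$, we interpolate as in (\ref{interp}) with $m\geq j(2+4\alpha/\delta)$, and we find $\|\mathbf v\|_{H^j}\leq C_je^{-\delta T/4}$. By (\ref{eqq}), $q$ converges at the same rate in each $H^j$, and its limit is positive by (\ref{boot}). This is (\ref{asym}). Completeness follows from Lemma \ref{complete}.
\fin

We deduce the stability theorem, in which the perturbation is arbitrary.

\begin{Theorem}\label{stable}
Given an accelerating attractor, the data sets on $\K$ whose development is asymptotic to it form an open set in the $C^\infty$ topology.

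In particular, every accelerating attractor, regarded as a solution of (\ref{E}) on $[0,\infty)\times\mathbb T^n$, is future stable. That is, every data set sufficiently close to its own has a future causally geodesically complete development that satisfies (\ref{gauge}) and (\ref{asym}) at late times.
\end{Theorem}

{\it Proof.} Take a development that is asymptotic to the model, and choose $\gamma:=q_\infty$ in Theorem \ref{small}. By (\ref{A2}) and (\ref{asym}), we have $\mu\leq\mu_0/2$ on some late slice $\{\tau=\tau_0\}$.

Consider data sets converging to the given one. By Cauchy stability, their developments converge in $C^\infty$ near this slice, where $d\phi$ is timelike. By the implicit function theorem, their level sets $\{\phi=\Phi(\tau_0)\}$ contain spacelike graphs over the slice, which are Cauchy hypersurfaces. The data induced on these graphs converge in $C^\infty$, so they eventually satisfy (\ref{mu}), and Theorem \ref{small} applies. The last assertion follows, since the model is asymptotic to itself.
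\fin

\begin{Remark}\label{nec}
For FLRW perturbations on a flat torus, we have $\Sigma=0$ and $R=0$. Then (\ref{eqn}) and (\ref{ham}) reduce to a scalar equation for $\nu$, whose linearization is $\partial_\tau(Q\nu)=0$. Suppose that its small solutions obey
$$
|\nu(\tau_2)|\leq Ce^{-\delta(\tau_2-\tau_1)}|\nu(\tau_1)|.
$$
Letting $\nu(\tau_1)\to0$, we obtain (\ref{A3}). Thus (\ref{A3}) is necessary for uniform exponential attraction, even among FLRW solutions. Under (\ref{A1}) and (\ref{A2}), Theorem \ref{stable} says that this one condition is enough for stability without symmetry.
\end{Remark}

\section{Decreasing Potentials and Large Data}\label{secpot}

We now look for conditions on the potential alone. We put $\lambda:=-V'/V$, and we assume that there exist $\phi_*$, $\lambda_0$ and $C_1\geq2$ such that, for $\phi\geq\phi_*$ and $0\leq r\leq1$,
\begin{equation}\label{P}
V(\phi)>0,\qquad 0<\lambda(\phi)\leq\lambda_0<\frac{2}{\sqrt{n-1}},\qquad
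\frac1{C_1}\leq\frac{\lambda(\phi+r)}{\lambda(\phi)}\leq C_1.
\end{equation}
Given the first two conditions, the third holds if $\inf\lambda>0$, or if $|V''|\leq C|V'|$. For large $\phi_*$ and $\Lambda,r>0$, (\ref{P}) is satisfied by
$$
\phi^{-r},\qquad \Lambda+\phi^{-r},\qquad \Lambda+e^{-r\phi},\qquad \exp(-\phi^r)\ \ (r<1).
$$
It also covers the potentials for which $\lambda$ oscillates arbitrarily in a compact subinterval of $(0,2/\sqrt{n-1})$.

We begin with the spatially flat homogeneous solutions, that is, those of Bianchi type I. Let $n\HH$ be the mean curvature of the slices, $\sigma$ the norm of their shear, and $\Pi$ the velocity of the field. In proper time,
\begin{equation}\label{BI}
\begin{gathered}
\dot\phi=\Pi,\qquad \dot\Pi=-n\HH\Pi-V'(\phi),\qquad \dot\sigma=-n\HH\sigma,\\
n(n-1)\HH^2=\Pi^2+\sigma^2+2V(\phi).
\end{gathered}
\end{equation}
We put
$$
b:=\int_0^t\HH,\qquad \xi:=\frac\Pi\HH,\qquad \tilde\epsilon:=\frac{\Pi^2+\sigma^2}{(n-1)\HH^2},\qquad \ell:=\frac{n-1}{2}\lambda,
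$$
and $\epsilon_0:=(n-1)\lambda_0^2/4<1$. We write $f_1\asymp f_2$ if $f_1/f_2$ lies between two positive constants.

\begin{Lemma}\label{bianchi}
Assume (\ref{P}). A solution of (\ref{BI}) with $\phi\geq\phi_*$, $\Pi>0$, $\HH>0$ at $t=0$ exists for all $t\geq0$, and $\phi$ and $b$ increase to infinity. Moreover $\sup\tilde\epsilon<n$, $\limsup\tilde\epsilon\leq\epsilon_0$, and
\begin{equation}\label{comp}
\HH^2\asymp V(\phi),\qquad \xi\asymp\lambda(\phi),\qquad \sigma/\HH\leq Ce^{-cb}
\end{equation}
for some $c>0$. The constants are uniform for initial values in a compact set.
\end{Lemma}

{\it Proof.} Since $V>0$ and $V'<0$, the functions $\HH$ and $\Pi$ stay positive. We have
$$
\dot\HH=-\tilde\epsilon\HH^2,\qquad 2V=(n-1)(n-\tilde\epsilon)\HH^2.
$$
Hence $\HH$ decreases, the solution is global, and $\tilde\epsilon<n$. Also $1/\HH\leq1/\HH(0)+nt$, so that $b\to\infty$. A direct computation gives
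\begin{equation}\label{xi}
\frac{d\phi}{db}=\xi,\qquad \frac{d\xi}{db}=(n-\tilde\epsilon)(\ell-\xi),\qquad \frac{d}{db}\frac\sigma\HH=-(n-\tilde\epsilon)\frac\sigma\HH.
\end{equation}
It follows that
$$
\frac{d\tilde\epsilon}{db}\leq2(n-\tilde\epsilon)\left(\sqrt{\epsilon_0\tilde\epsilon}-\tilde\epsilon\right).
$$
Thus $\limsup\tilde\epsilon\leq\epsilon_0$ and $n-\tilde\epsilon\geq c:=n-\max(\tilde\epsilon(0),\epsilon_0)>0$. This proves the first and third estimates in (\ref{comp}). If $\phi$ were bounded, then $\ell$, and therefore $\xi$, would be bounded below, which contradicts $d\phi/db=\xi$. So $\phi\to\infty$.

With $\phi$ as the variable, we have
$$
\frac{d\xi}{d\phi}=(n-\tilde\epsilon)\Big(\frac\ell\xi-1\Big),\qquad 0<\xi<n.
$$
Let $J\subset[\phi(0),\infty)$ be an interval of length $2n/c$. On $J$, the function $\xi$ decreases at a rate at least $c/2$ while $\xi\geq2\sup_J\ell$, and it increases at a rate at least $c$ while $\xi\leq\frac12\inf_J\ell$. It cannot stay in either range throughout $J$, and it cannot enter either of them from outside. Hence
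$$
\frac12\inf_J\ell\leq\xi\leq2\sup_J\ell
$$
at the right end of $J$. By (\ref{P}), this gives $\xi\asymp\lambda$ for $\phi\geq\phi(0)+2n/c$. On the remaining compact interval, $\xi$ is at least the smaller of $\xi(0)$ and the minimum of $\ell$.
\fin

\begin{Proposition}\label{attr}
Assume (\ref{P}). Every solution of (\ref{F}) with $\Phi(0)\geq\phi_*$, $\dot\Phi(0)>0$, $H(0)>0$ is an accelerating attractor. Moreover, for each $\beta>0$, the function $\bar\xi:=\dot\Phi/H$ satisfies
\begin{equation}\label{sub}
\bar\xi(\tau_1)\leq C_\beta e^{\beta(\tau_2-\tau_1)}\bar\xi(\tau_2),\qquad 0\leq\tau_1\leq\tau_2.
\end{equation}
\end{Proposition}

{\it Proof.} We apply Lemma \ref{bianchi} with $\sigma=0$, so that $b=\tau$ and $\tilde\epsilon=\epsilon$. We have
$$
\eta+\epsilon=\partial_\tau\log\bar\xi=(n-\epsilon)(\ell/\bar\xi-1),
$$
which is bounded. This gives (\ref{A1}), and (\ref{A2}) follows from $\limsup\epsilon<1$.

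To prove (\ref{sub}), put $\xi_0:=\beta/\log C_1$. If $\bar\xi(\tau_2)\geq\xi_0$, it suffices to recall that $\bar\xi<n$. Otherwise, let $[\tau_3,\tau_2]$ be the largest subinterval of $[\tau_1,\tau_2]$ ending at $\tau_2$ on which $\bar\xi\leq\xi_0$. Then $\Phi(\tau_2)-\Phi(\tau_3)\leq\xi_0(\tau_2-\tau_1)$, and (\ref{P}) and (\ref{comp}) give
$$
\bar\xi(\tau_3)\leq Ce^{\beta(\tau_2-\tau_1)}\bar\xi(\tau_2).
$$
Either $\tau_3=\tau_1$, or $\bar\xi(\tau_3)=\xi_0\geq\xi_0\bar\xi(\tau_1)/n$. This proves (\ref{sub}). Finally $Q=a^{n-1}\bar\xi^2/\omega$, so (\ref{A3}) follows from (\ref{A2}) and from (\ref{sub}) with $\beta=1/2$.
\fin

We can now state the no-hair theorem.

\begin{Theorem}\label{large}
Assume (\ref{P}).

1) Every FLRW solution on $\mathbb T^n$ with $\Phi(0)\geq\phi_*$, $\dot\Phi(0)>0$, $H(0)>0$ is future stable in the sense of Theorem \ref{stable}.

2) Let $h_0$ be any metric on $\K$, and let $\phi_0\geq\phi_*$ be a constant. Let $K_0$ be a symmetric tensor such that, with respect to $h_0$,
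$$
\dv K_0=d\tr K_0,\qquad \tr K_0>0,\qquad \Pi_0^2:=(\tr K_0)^2-|K_0|^2-2V(\phi_0)>0.
$$
Then for all sufficiently large $L$,
\begin{equation}\label{dataL}
h=L^2h_0,\qquad K=L^2K_0,\qquad \phi_0,\qquad \phi_1=\left(\Pi_0^2+L^{-2}R_{h_0}\right)^{1/2}
\end{equation}
is a data set whose development is future causally geodesically complete and asymptotic to an accelerating attractor. The same holds for all the data sets in a $C^\infty$ neighbourhood of (\ref{dataL}).
\end{Theorem}

For instance, $K_0$ can be any transverse traceless tensor plus a sufficiently large constant multiple of $h_0$. Neither the shear nor the spatial variation of $\phi_1$ has to be small compared with the expansion rate.\\

{\it Proof.} The first assertion follows from Proposition \ref{attr} and Theorem \ref{stable}. For the second, it is immediate that (\ref{dataL}) satisfies (\ref{cons}). We fix a model with $\Phi(0)=\phi_0$, normalized by $a(0)=L$. Then $H$, $\Phi$, $\epsilon$, $\eta$, $C_0$, $\delta$ do not depend on $L$, and $\omega=O(L^{-1})$. By (\ref{data}),
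$$
\uu(0)=\uu_*(0)+O(L^{-2})\ \text{ in each } C^m,\qquad
\uu_*(0):=\Big(h_0,\ \frac{K_0}{H(0)},\ \log\frac{\dot\Phi(0)}{\Pi_0}\Big),
$$
where $\Pi_0>0$. Let $\uu_*$ be the solution, with this initial value, of the ordinary differential equations obtained by putting $\omega=0$ in (\ref{eqq})--(\ref{eqn}).

1) We study $\uu_*$; in this step all the quantities refer to it. At each point of $\K$, it is a solution of Bianchi type I written in the form (\ref{gauge}), with
$$
\HH=H\Theta/n,\qquad \Pi=\dot\Phi/N,\qquad \sigma^2=H^2\tr\Sigma^2.
$$
In particular it satisfies (\ref{ham}) with $\omega=0$. By Lemma \ref{bianchi}, it exists for all $\tau\geq0$. We apply (\ref{comp}) to this solution and to the model, at the same value of $\phi$. This gives $N\asymp1$ and $\Theta\asymp1$, uniformly on $\K$. Since $db/d\tau=N\Theta/n$, and since $\Sigma(\tau)$ is a scalar multiple of $\Sigma(0)$, we also get $|\Sigma|\leq Ce^{-c\tau}$ for some $c>0$.

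Put $\rho:=N^{-2}-1$, which is bounded and larger than $-1$. Put also $\Theta_0:=(n^2+n\epsilon\rho)^{1/2}$, which is bounded below because $\sup\epsilon<n$. By (\ref{eqn}) and (\ref{ham}),
$$
\partial_\tau\rho=-2\eta\rho-2\left(\Theta_0\sqrt{1+\rho}-n\right)+O(|\Sigma|^2).
$$
Since $\partial_\tau\log\bar\xi=\eta+\epsilon$, this can be written
$$
\partial_\tau(\bar\xi^2\rho)=-2\chi\,\bar\xi^2\rho+\bar\xi^2\,O(|\Sigma|^2),\qquad
\chi:=\frac{\Theta_0\left(\Theta_0-\epsilon\sqrt{1+\rho}\right)}{n+\Theta_0\sqrt{1+\rho}}.
$$
We have
$$
\Theta_0^2-\epsilon^2(1+\rho)=(n-\epsilon)(n+\epsilon+\epsilon\rho)\geq n(n-\epsilon),
$$
so $\chi$ is bounded below by a positive constant. We integrate, and we use (\ref{sub}) with a small $\beta$. It follows that $\rho$, and hence $Y=(\nu,\Sigma)$, decays exponentially and uniformly on $\K$.

For large $\tau$, we eliminate $\Theta$ by (\ref{ham}). Then $Y$ solves a closed system of the form (\ref{low}). Its right side is a smooth function of $Y$ that vanishes to second order at $Y=0$, and whose derivatives in $Y$ are bounded uniformly in $\tau$. Consequently $D^mY$ solves the linear system on the left of (\ref{low}), up to a term $O(|Y||D^mY|)$ and to products of at least two derivatives of $Y$ of lower order. The propagator of the linear system decays exponentially and $\|Y\|_{C^0}$ is integrable. By induction and the Gronwall lemma, $Y$ decays exponentially in each $C^m$.

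The same is then true of $N\kappa^i_j-\delta^i_j$. By (\ref{eqq}), the metric $q$ converges in $C^\infty$ to a Riemannian metric, which we take as $\gamma$. Thus $\uu_*(\tau)\to\uu_\gamma$ in $C^\infty$. Let $k$ and $\mu_0$ be given by Theorem \ref{small}; they do not depend on $L$. We fix $\tau_0$ such that
$$
\|\uu_*(\tau_0)-\uu_\gamma\|_{H^{k+1}}\leq\mu_0/2.
$$

2) We compare $\uu$ with $\uu_*$ on $[0,\tau_0]$. Fix $\varrho>0$ so small that the condition $\|\uu-\uu_*\|_{C^2}\leq\varrho$ keeps $q$ uniformly positive there. As long as this condition holds, Proposition \ref{energy} bounds $\uu$ in every $H^m$, uniformly for large $L$. Moreover, $\uu$ solves the ordinary differential equations of $\uu_*$ up to an error $O(L^{-2})$. Hence $\|\uu-\uu_*\|_{C^0}=O(L^{-2})$ by the Gronwall lemma. By interpolation, $\uu-\uu_*$ tends to zero in every $H^m$ as $L\to\infty$.

For large $L$, the bound by $\varrho$ is thus improved, and the solution exists up to $\tau_0$ by Proposition \ref{energy}. Since also $\omega(\tau_0)=O(L^{-1})$, condition (\ref{mu}) holds at $\tau_0$ for large $L$. We conclude with Theorems \ref{small} and \ref{stable}.
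\fin

Theorem \ref{stable} also applies to fields that tend to a finite limit.

\begin{Example}
Suppose that
$$
V(\phi_\infty)>0,\qquad V'(\phi_\infty)=V''(\phi_\infty)=0,
$$
and that $V'<0$ on a left neighbourhood of $\phi_\infty$. A typical case is $V=\Lambda+\phi^4$, which is excluded in \cite{ri08}. By (\ref{xi}), the ratio $y:=\bar\xi/\ell(\Phi)$ solves the equation of Riccati type
$$
\partial_\tau y=(n-\epsilon)(1-y)-\ell'(\Phi)y^2,\qquad \epsilon=\frac{y^2\ell(\Phi)^2}{n-1}.
$$
Take $\Phi(0)<\phi_\infty$ so close to $\phi_\infty$ that $|\ell'|\leq1/8$ and $0<\ell\leq1/2$ on $[\Phi(0),\phi_\infty)$, and take $y(0)\in[\frac12,2]$. The interval $[\frac12,2]$ is then invariant for $y$. Since $\partial_\tau\Phi=y\ell(\Phi)$ and $\ell$ is Lipschitz with $\ell(\phi_\infty)=0$, the field increases to $\phi_\infty$ in infinite time.

Hence $\ell'(\Phi)\to0$ and $y\to1$, so that $\epsilon\to0$ and $\eta+\epsilon=(n-\epsilon)(1/y-1)\to0$. By Example \ref{ex} and Theorem \ref{stable}, all these solutions are future stable.
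\end{Example}

In this last example, the perturbed field stays on one side of $\phi_\infty$. For data in which it takes values on both sides, the level sets of $\phi$ are no longer spacelike everywhere, and another clock is needed. The decelerating regime, where $\omega$ grows and the spatial derivatives cannot be treated as perturbations, also lies outside our method.

\end{document}
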